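\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\M}{\mathbb{M}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}_+}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{An explicit division of countable metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In answer to a question of Hjorth, Delhomm\'e, Laflamme, Pouzet and
Sauer \cite{DLPS} proved that indivisible metric spaces are totally
Cantor disconnected, and that the countable ones have the stronger
property of being restricted. As a consequence, a Urysohn space $\U_V$
is divisible whenever $V$ is dense in an interval $[0,s]$ with $s>0$.

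We derive these results from one short lemma. For a countable space the
dividing partition is given by a formula, in terms of an arbitrary
enumeration of the points. It uses overlapping balls with summable
radii in place of a recursively constructed decomposition into disjoint
balls.
\end{abstract}

\section{Introduction and basic notions}

A metric space $\M:=(M;d)$ is {\em indivisible} if, however $M$ is split
into two parts, $\M$ embeds isometrically into one of them. Otherwise it
is {\em divisible}. Hjorth \cite{Hjorth} asked which is the case for the
bounded rational Urysohn space. Delhomm\'e, Laflamme, Pouzet and Sauer
\cite{DLPS} showed that it is divisible, and for a general reason: a
countable space is divisible as soon as it has a point from which one can
travel a fixed positive distance by arbitrarily small steps. They also
obtained a partition theorem for spaces of any cardinality. We will
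reprove these results in full. Our Theorems~\ref{thm:countable},
\ref{thm:general} and~\ref{thm:urysohn} are Theorems~3.4, 3.6
and~4.4--4.5 of \cite{DLPS}, in the numbering of the arXiv version.

The argument of \cite{DLPS} for countable spaces has three stages. The
space is first exhausted, by recursion, with pairwise disjoint balls whose
radii avoid all the distances of the space. Each ball is then cut into
infinitely many rings, assigned alternately to the two parts. Finally, a
sequence of small steps inside one part is shown to be trapped between two
rings of the other. Nguyen Van Th\'e \cite[Chapter~3]{NVT} gives an account
of this proof for the bounded rational Urysohn space, and we know of no
essentially different one.

We do not decompose the space into balls. We let a single set grow, adding
one point and thickening the whole set slightly at each stage, and we sort
the points by the parity of the stage at which they are absorbed. The balls
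which make up this set may overlap in any way, and their radii are fixed in
advance. A sequence of small steps cannot leave the set without entering
the next layer, and it cannot travel far inside the set because the radii
have a small sum. This is Lemma~\ref{lem:level}. The same lemma replaces the
separate transfinite decomposition lemma \cite[Lemma~3.7]{DLPS} used there
for uncountable spaces.

The idea of alternating thinner and thinner layers is due to \cite{DLPS}. So
is the idea, in the uncountable case, of looking at the first ball which
meets a given set; in that case our proof is a shortening of theirs.
Covering a countable set by balls with summable radii is Borel's classical
device, and the estimate of a distance along overlapping balls is standard.
What we add is the simultaneous thickening of Definition~\ref{defin:level},
which makes disjointness unnecessary. No result of the cited papers is used
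in the proofs.

\subsection{Chains and Cantor connectedness}

We keep the terminology of \cite{DLPS}. For $c\in M$ and $s\geq 0$, let
$\mathcal{B}_c(s):=\{x\in M\mid d(c,x)\leq s\}$. An {\em $\epsilon$-chain}
is a finite sequence $a_0,\dots,a_m$ of points with
$d(a_i,a_{i+1})\leq\epsilon$ for all $i<m$. Its {\em ends} are $a_0$ and
$a_m$. A set $X\subseteq M$ is {\em Cantor connected} if, for every
$\epsilon>0$, any two points of $X$ are the ends of an $\epsilon$-chain lying
in $X$. The space $\M$ is {\em totally Cantor disconnected} if no such set
has more than one point.

For $a\in M$ put
\begin{align*}
\lambda_\epsilon(a)&:=\sup\{\min(1,d(a_0,a_m))\mid a_0,\dots,a_m
   \text{ is an $\epsilon$-chain containing $a$}\},\\
\lambda(a)&:=\inf_{\epsilon>0}\lambda_\epsilon(a).
\end{align*}
The space $\M$ is {\em restricted} if $\lambda$ vanishes everywhere.

\subsection{Urysohn spaces}

Let $V\subseteq\R_+$ be a countable set containing $0$. The {\em Urysohn
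space} $\U_V$, when it exists, is the countable metric space with distances in
$V$ which embeds every finite metric space with distances in $V$, and which
is {\em homogeneous}: every isometry between finite subsets extends to an
isometry of the space onto itself. The bounded rational Urysohn space
$\U_{\Q,\leq 1}$ is the case $V=\mathbb{Q}\cap[0,1]$.

\section{Dividing metric spaces}

\begin{defin}\label{defin:level}
Let $r>0$ and let $x_0,x_1,\dots$ be points, not necessarily distinct, of a
metric space $\M$. Put
\[
t_n:=\frac{r}{2^{n+2}}
\qquad\text{and}\qquad
A_k:=\bigcup_{n\leq k}\mathcal{B}_{x_n}(t_n-t_k).
\]
The {\em level} of a point $x\in\bigcup_k A_k$ is the least $k$ such that
$x\in A_k$.
\end{defin}

Note that $x_k\in A_k\subseteq A_{k+1}$ for every $k$.

\begin{lem}\label{lem:level}
If a $t_{k+1}$-chain meets $A_k$ and its ends are at distance at least $r$,
then it contains a point of level $k+1$.
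\end{lem}

\begin{proof}
For $n\leq k$ let $D_n:=\mathcal{B}_{x_n}(t_n-t_{k+1})$, a subset of
$A_{k+1}$. Since $t_k=2t_{k+1}$, the triangle inequality gives
\begin{equation}\label{step}
x\in A_k\ \text{ and }\ d(x,y)\leq t_{k+1}
\quad\Longrightarrow\quad
x,y\in D_n\ \text{ for some } n\leq k.
\end{equation}
Suppose that the chain misses $A_{k+1}\setminus A_k$. By \eqref{step}, a term
next to a term in $A_k$ is again in $A_k$, so the whole chain lies in $A_k$.
By \eqref{step} once more, any two consecutive terms lie in a common ball
$D_n$.

Take a shortest sequence which has this last property and the same ends
$u,v$. No ball $D_n$ contains two of its steps, for otherwise we could pass
directly from the start of the earlier step to the end of the later one.
Hence $d(u,v)\leq\sum_{n\leq k}2t_n<r$, a contradiction.
\end{proof}

\begin{thm}\label{thm:countable}
A countable metric space $\M$ which has a point $a$ with $\lambda(a)>0$ is
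divisible. In other words, countable indivisible metric spaces are
restricted.
\end{thm}

\begin{proof}
Apply Definition~\ref{defin:level} to an enumeration of $M$, with
$0<r<\lambda(a)$. Every point has a level; split $M$ by its parity.

Let $f\colon M\to M$ be an isometric embedding and let $k$ be the level of
$f(a)$. As $\lambda(a)>r$, some $t_{k+1}$-chain containing $a$ has its ends at
distance at least $r$. By Lemma~\ref{lem:level}, its image under $f$ contains a
point of level $k+1$. Thus $f[M]$ meets both parts.
\end{proof}

For a space of arbitrary cardinality, we apply the lemma to constant
sequences.

\begin{thm}\label{thm:general}
For every $r>0$, every metric space $\M$ can be split into two parts so that
each Cantor connected set of diameter greater than $r$ meets both.
\end{thm}

\begin{proof}
For $c\in M$ let $\ell_c$ be the level function of the sequence $c,c,\dots$.
Here $A_k=\mathcal{B}_c(t_0-t_k)$, so $\ell_c(x)$ is defined exactly when
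$d(c,x)<t_0$. Well-order $M$, and let $c(x)$ be the first point $c$ with
$d(c,x)<t_0$. Split $M$ by the parity of $\ell_{c(x)}(x)$.

Let $X$ be Cantor connected and let $u,v\in X$ with $d(u,v)>r$. Choose $a\in X$
for which $c:=c(a)$ is least, and put $k:=\ell_c(a)$. There is a
$t_{k+1}$-chain in $X$ from $u$ through $a$ to $v$, so Lemma~\ref{lem:level}
yields $b\in X$ with $\ell_c(b)=k+1$. Then $d(c,b)<t_0$, and $c(b)=c$ by the
minimality of $c$. Thus $a$ and $b$ lie in different parts.
\end{proof}

\begin{cor}\label{cor:disconnected}
Every indivisible metric space, countable or not, is totally Cantor
disconnected.
\end{cor}

\begin{proof}
Suppose that $\M$ has a Cantor connected subset with two distinct points $u$
and $v$, and let $0<r<d(u,v)$. Every isometric copy of $\M$ in $\M$ contains a
Cantor connected set of diameter greater than $r$. It therefore meets both
parts given by Theorem~\ref{thm:general}.
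\end{proof}

\begin{remark}
In the proof of Theorem~\ref{thm:countable}, $k$ may be any integer not smaller
than the level of $f(a)$. So each copy of $\M$ meets all but finitely many
levels. Grouping the levels into infinitely many infinite families, we get a
partition of $M$ into infinitely many parts, each of which meets every copy
of $\M$.
\end{remark}

\section{Dividing the Urysohn spaces}

To answer Hjorth's question it remains to find suitable chains in the Urysohn
spaces. In this section $V$ is any countable set, bounded or not, for which
$\U_V$ exists.

\begin{proposition}\label{prop:chains}
Let $s>0$ and suppose that $V\cap[0,s]$ is dense in $[0,s]$. Then
$\lambda(a)\geq\min(1,s)$ for every point $a$ of $\U_V$.
\end{proposition}

\begin{proof}
Let $m\geq1$ and $\delta:=s/(m+2)$. Put $v_0:=0$, and for $1\leq j\leq m$ choose
$v_j\in V$ with $(j+1)\delta<v_j<(j+2)\delta$. Then $d'(i,j):=v_{|i-j|}$ is a
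metric on $\{0,\dots,m\}$, because for distinct $i,j,k$
\[
d'(i,k)<(|i-k|+2)\delta\leq(|i-j|+1)\delta+(|j-k|+1)\delta<d'(i,j)+d'(j,k).
\]
This finite space embeds into $\U_V$, and by homogeneity we may send $0$ to
$a$. Its image is a $3\delta$-chain containing $a$, with ends at distance
$v_m>s-\delta$. Since $\delta\to0$ as $m\to\infty$, we obtain
$\lambda_\epsilon(a)\geq\min(1,s)$ for every $\epsilon>0$.
\end{proof}

\begin{thm}\label{thm:urysohn}
The space $\U_V$ is divisible whenever $V\cap[0,s]$ is dense in $[0,s]$ for some
$s>0$. This applies in particular to $\U_{\Q,\leq1}$.
\end{thm}

\begin{proof}
Combine Proposition~\ref{prop:chains} with Theorem~\ref{thm:countable}.
\end{proof}

\begin{remark}
For $\U_{\Q,\leq1}$ we may take $r=1/2$, and the partition reads as follows.
Given any enumeration $x_0,x_1,\dots$ of the space, sort the points $x$ by the
parity of
\[
\min\{k\mid 8\,d(x,x_n)\leq 2^{-n}-2^{-k}\ \text{ for some } n\leq k\}.
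\]
The part containing $x_m$ is thus determined by the distances from $x_m$ to
$x_0,\dots,x_{m-1}$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{DLPS}
C.~Delhomm\'e, C.~Laflamme, M.~Pouzet and N.~Sauer,
Divisibility of countable metric spaces,
{\em European J. Combin.} {\bf 28} (2007), 1746--1769; arXiv:math/0510254.

\bibitem{Hjorth}
G.~Hjorth,
An oscillation theorem for groups of isometries,
{\em Geom. Funct. Anal.} {\bf 18} (2008), 489--521.

\bibitem{NVT}
L.~Nguyen Van Th\'e,
Structural Ramsey theory of metric spaces and topological dynamics of isometry
groups,
{\em Mem. Amer. Math. Soc.} {\bf 206} (2010), no.~968; arXiv:0804.1593.

\end{thebibliography}

\end{document}
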